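\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof}.}{~\hfill$\Box$\medskip}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

{\large
\begin{center}
Existential second order logic of sparse random graphs:\\ the Kolaitis--Vardi laws fail for algebraic exponents,\\ and one of them holds for almost all
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\begin{center}
Abstract
\end{center}

In 1987 and 1990, Kolaitis and Vardi proved zero-one laws on $G(n,1/2)$ for existential second order sentences with a Bernays--Sch\"onfinkel or an Ackermann first order prefix. In 1988, Shelah and Spencer proved the first order zero-one law on $G(n,n^{-\alpha})$ for irrational $\alpha\in(0,1)$. We ask whether these theorems can be combined, and find that irrationality is the wrong condition. For every irrational algebraic $\alpha\in(0,1)$, each of the two classes contains a monadic sentence whose probability has lower limit 0 and upper limit 1. On the other hand, every Ackermann sentence obeys the zero-one law for all but finitely many $\alpha$, and the exceptions are computable numbers. So the Ackermann law fails at every algebraic exponent and holds at every non-computable one.

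\section{Introduction}

First order (FO) formulae about undirected graphs are built from the relations $\sim$ (adjacency) and $=$ by connectives and quantifiers over vertices. An {\it existential second order} (ESO) sentence has the form
$$
\phi=\exists R_1\ldots\exists R_m\;\varphi(R_1,\ldots,R_m),
$$
where the $R_i$ are relation variables and $\varphi$ is a FO sentence, which we take in prenex form. If all the $R_i$ are unary, $\phi$ is {\it monadic} (EMSO). The {\it prefix} of $\phi$ is the string of FO quantifiers of $\varphi$. Sentences with a prefix $\exists^*\forall^*$ form the {\it Bernays--Sch\"onfinkel class}, and sentences with a prefix $\exists^*\forall\exists^*$ form the {\it Ackermann class}. For instance, 3-colourability belongs to the first class. The sentence
$$
\exists X\;\exists c\,\forall x\,\exists y\,\exists z\quad X(c)\wedge\bigl[X(x)\to(X(y)\wedge X(z)\wedge y\neq z\wedge x\sim y\wedge x\sim z)\bigr],
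$$
which says that the graph has a cycle, belongs to the second.

Let $G(n,p)$ be the binomial random graph; the inequalities of Chernoff, Harris and Janson that we use can be found in~\cite{Janson}. A class of sentences obeys the {\it zero-one law} if each of its sentences is either true asymptotically almost surely (a.a.s.) or false a.a.s.\\

Glebskii, Kogan, Liogon'kii and Talanov~\cite{Glebskii} in 1969, and Fagin~\cite{Fagin} in 1976, proved this law for FO sentences on $G(n,1/2)$. For EMSO even convergence fails, as Le Bars~\cite{LeBars} showed in 2001. He conjectured that two FO variables are too few for a counterexample. Popova and Zhukovskii~\cite{PZ} refuted this, and Akhmejanova and Zhukovskii~\cite{AZ} did so for every constant $p$. The main positive results about ESO are due to Kolaitis and Vardi~\cite{KV87,KV90}: the Bernays--Sch\"onfinkel and the Ackermann classes obey the zero-one law, and their almost sure theories are decidable. By the work of Pacholski and Szwast~\cite{PS}, these are the only maximal prefix classes with equality for which the law holds in all relational vocabularies.

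For $p=n^{-\alpha}$ with $\alpha\in(0,1)$, Shelah and Spencer~\cite{SS} proved in 1988 that the FO zero-one law holds exactly when $\alpha$ is irrational. For rational $\alpha$ it fails already for the prefix $\exists^*$, since there is a strictly balanced graph of density $1/\alpha$~\cite{RV}. The results on stronger logics are mostly negative. Convergence fails for monadic second order logic (Tyszkiewicz~\cite{Tyszk}) and for EMSO (Egorova and Zhukovskii~\cite{EZ}) at every $\alpha$. Shelah~\cite{Shelah} disproved the law for least fixed point logic at irrational $\alpha$. Golshani, Mirabi and Shelah~\cite{GMS} recently disproved it for a path logic at quadratic irrational $\alpha$. These results leave open whether the two classes that behave well on $G(n,1/2)$ also behave well at irrational exponents.

We show that both laws fail at every algebraic $\alpha$. We also show that the Ackermann law holds whenever $\alpha$ is not a computable real, and hence for almost all $\alpha$. To our knowledge, this is the first extension of a Kolaitis--Vardi law to $G(n,n^{-\alpha})$ with $\alpha<1$.

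The negative part starts from an idea of Shelah~\cite{Shelah}. One defines two relations, with degrees slightly above and slightly below $n^0$, and follows them in an order that keeps the number of paths small and positive. His formulae then test uniqueness and maximality of paths, which our sentences cannot do. We instead let constant factors decide whether the paths die out. To reach the Ackermann class we construct an existentially definable acyclic relation of unbounded height, and this is where algebraicity enters. The closest precedents we know for that step are the long walks on pairs in~\cite{GMS} and multi-dimensional energy games~\cite{CDHR}. The positive part uses the closures and safe extensions of~\cite{SS,BS,Spencer}.\\

Section~\ref{neg} constructs the sentences without a limit. Section~\ref{pos} proves the zero-one law for the Ackermann class. In Section~\ref{related} we deduce that both almost sure theories are undecidable at irrational algebraic exponents, and we list the cases that we could not settle.

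\section{Disproving the laws for algebraic exponents}
\label{neg}

Call $\alpha$ {\it efficiently computable} if some algorithm, given $N$, finds a rational number within $1/N$ of $\alpha$ in time polynomial in $N$. Algebraic numbers have this property, and so do $1/\pi$ and $1/e$.

\begin{theorem}
\label{one}
Let $\alpha\in(0,1)$ be irrational.
\begin{enumerate}
\item If $\alpha$ is efficiently computable, there is an EMSO sentence $\phi$ with a prefix $\forall^*$ such that
$$
\liminf_{n\to\infty}{\sf P}(G(n,n^{-\alpha})\models\phi)=0,\qquad\limsup_{n\to\infty}{\sf P}(G(n,n^{-\alpha})\models\phi)=1.
$$
\item If $\alpha$ is algebraic, there is also such a sentence with a prefix $\forall\exists^*$.
\end{enumerate}
\end{theorem}

We first define a small random coloured digraph inside $G=G(n,n^{-\alpha})$. We then give a recursive program whose answer on this digraph oscillates, and finally express the answer in each class.

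For a vertex set $A$ spanning $e(A)$ edges, put
$$
\delta_\alpha(A)=|A|-\alpha e(A),\qquad\delta_\alpha(B/A)=\delta_\alpha(A\cup B)-\delta_\alpha(A).
$$
The function $\delta_\alpha$ is submodular, and the expected number of copies of a fixed graph $H$ in $G$ is $\Theta(n^{\delta_\alpha(H)})$. In this section $\delta=\delta_\alpha$, $p=n^{-\alpha}$ and $\kappa=\frac14\min\{\alpha,1-\alpha\}$.

\subsection{Blocks}

A {\it $k$-ary block} is a graph on $N\cup\{t_1,\ldots,t_k\}$ with the following properties.
\begin{itemize}
\item The {\it body} $N$ induces a connected graph.
\item The {\it terminals} $t_1,\ldots,t_k$ are pairwise non-adjacent, their neighbourhoods are disjoint, and $t_i$ has $2^{i-1}$ neighbours.
\item $\delta(D/\bar t)\geq\kappa$ for every non-empty proper subset $D$ of $N$.
\end{itemize}
Its {\it weight} is $\delta(N/\bar t)$. Isomorphisms of blocks fix the terminals. The {\it mass} of a family of pairwise non-isomorphic blocks is $\sum1/|\mathrm{Aut}|$.

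\begin{lemma}
\label{blocks}
Fix $k\geq0$ and $\Lambda>0$, and let $h=\max\{1,2^k-1\}$. If $m,e$ are integers, $e$ is large enough and $h|m-\alpha e|\leq\kappa/2$, then there is a family of $k$-ary blocks with $|N|=hm$ and weight $h(m-\alpha e)$ whose mass exceeds $\Lambda$.
\end{lemma}

\begin{proof}
Let $\mu=2e/m$, so that $\mu\to2/\alpha>2$ as $e\to\infty$. Put $S_0=0$ and, for $1\leq i\leq m$, put $S_i=\max\{2i+2,\lceil i\mu\rceil\}$ and $d_i=S_i-S_{i-1}$. The $d_i$ are bounded, $d_1\geq4$, $d_i\geq2$, $S_m=2e$, and
\begin{equation}
0\leq S_i-i\mu\leq\max\{1,4-\mu\}.
\label{excess}
\end{equation}
Write $d_1,\ldots,d_m$ repeatedly around a cycle $N$ of length $hm$. If $k\geq1$, join each of the $h$ vertices in position $1$ to a terminal, using $t_i$ exactly $2^{i-1}$ times. Add chords so that the degree of every vertex of $N$ is the number written on it, an edge to a terminal being counted twice. The graph then has $he$ edges.

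The required chord degrees $r_v$ are non-negative and bounded, and their sum $R=\Theta(m)$ is even. By the theorem of Bender and Canfield~\cite{BC}, the number of simple graphs with such degrees that avoid a given graph of bounded degree is $\Theta((R-1)!!/\prod r_v!)$. So the chords can be chosen in at least $m^{cm}$ ways, where $c>0$. A graph of bounded degree with a Hamilton cycle has at most $C^m$ labelled Hamilton cycles, and at most $C^m$ automorphisms. Hence the mass is at least $m^{cm}C^{-2m}\to\infty$.

Let a non-empty proper subset $D\subset N$ consist of $s\geq1$ arcs of the cycle. At least $2s$ edges join $D$ to $N\setminus D$. By~(\ref{excess}), twice the number of edges spanned by $D\cup\bar t$ is at most
$$
\mu|D|+s\max\{1,4-\mu\}-2s\leq\mu|D|-\min\{1,\mu-2\}.
$$
Thus $\delta(D/\bar t)\geq-\kappa/2+\frac\alpha2\min\{1,\mu-2\}$. The last term tends to $\min\{\alpha/2,1-\alpha\}\geq2\kappa$.
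\end{proof}

\subsection{A random digraph inside the graph}

\begin{lemma}
\label{interp}
Given integers $r\geq3$, $s\geq1$ and $\Lambda\geq2$, there are $\gamma\in(0,1)$ and positive integers $g,e_*$ with the following property. Call $w\in(-\gamma,\gamma)$ {\em admissible} if $w=m-\alpha e$ with $m,e\in g\mathbb Z$ and $e\geq e_*$. Let $w_1,\ldots,w_s$ be admissible, and declare each index $i$ either {\em thin} or {\em thick}. Then there are existential FO formulae $Z(x)$, $E_i(x,y)$, $\Code(z,x_1,\ldots,x_r)$ and a random structure $\mathfrak B=(Z,E_1,\ldots,E_s)$, coupled with $G$, such that:
\begin{enumerate}
\item[(a)] a.a.s.\ the formulae $Z,E_1,\ldots,E_s$ define $\mathfrak B$ in $G$;
\item[(b)] a.a.s.\ every tuple $\bar x\in Z^r$ has a {\em code}, that is, a vertex $z$ with $\Code(z,\bar x)$, and no vertex is a code of two tuples;
\item[(c)] a.a.s.\ $|Z|=(c+o(1))n^\gamma$, where $c>0$ is a constant. Given such a $Z$, the events $(u,v)\in E_i$ with $u\neq v$ are independent, there are no loops, and the probability $q_i$ of an arc satisfies
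$$
D_i:=q_i|Z|=(\lambda_i+o(1))n^{w_i}.
$$
The constant $\lambda_i$ lies in $(0,1/\Lambda)$ if $i$ is thin and exceeds $\Lambda$ if $i$ is thick.
\end{enumerate}
\end{lemma}

Since $\alpha$ is irrational, admissible numbers are dense in $(-\gamma,\gamma)$.\medskip

\begin{proof}
{\it The formulae.} Choose $j$ with $j!>\Lambda$ and put $g=3j$. By Lemma~\ref{blocks} there is a $0$-ary block $F$ of weight $\gamma=m_0-\alpha e_0\in(0,\kappa/(10r))$ with $m_0,e_0\in g\mathbb Z$. Fix a vertex of $F$ as its root, and let $c\leq1$ be the size of the orbit of the root divided by $|\mathrm{Aut}\,F|$. Take an $r$-ary block of weight in $(0,\gamma)$. For every $i$, take a family $\mathcal F_i$ of binary blocks of weight $(w_i-\gamma)/j$. It consists of one block if $i$ is thin, and has large mass if $i$ is thick. If $e_*$ is large, Lemma~\ref{blocks} lets us choose the families pairwise disjoint, and all the bodies larger than $F$. Every weight is at most $\gamma$ in absolute value.

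Let $Z(x)$ say that $x$ is the image of the root under an embedding of $F$. An {\it occurrence} is a copy of $F$, or a copy of one of the other blocks with terminals in $Z$. Copies need not be induced, and terminals of the $r$-ary block may coincide. We identify an occurrence $o$ with its body $N_o$ together with its edge set. This determines the tuple of terminals: one reads in binary the number of edges from $N_o$ to each outside vertex. Let $E_i(u,v)$ say that $j$ occurrences of blocks from $\mathcal F_i$, with disjoint bodies, have the terminals $(u,v)$. Let $\Code(z,\bar x)$ say that $z$ lies in the body of an occurrence of the $r$-ary block with terminals $\bar x$.

{\it An independent model.} Choose every potential copy $o$ of $F$ in $K_n$ independently with probability $p^{e(o)}$, where $e(o)$ is its number of edges. The chosen copies determine $Z$. Then choose every other potential occurrence $o$ with terminals in $Z$ independently with probability $p^{e(o)}$. Let $\omega$ be the set of chosen occurrences. Call $\omega$ {\it clean} if their bodies are pairwise disjoint. The expected number of intersecting pairs is $O(n^{2(r+1)\gamma-1})$, so a.a.s.\ $\omega$ is clean and $|Z|=(c+o(1))n^\gamma$.

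Put $(u,v)$ in $E_i$ if at least $j$ members of $\omega$ of a type from $\mathcal F_i$ have the terminals $(u,v)$. If $\mathcal F_i$ has mass $\Lambda_i$, this has probability $(1+o(1))\Lambda_i^jn^{w_i-\gamma}/j!$. So (c) holds with $\lambda_i=c\Lambda_i^j/j!$. The $r$-ary block has positive weight, so a.a.s.\ it is chosen on every tuple of $Z^r$. To obtain (a) and (b), it remains to show that the set of occurrences in $G$ is within total variation distance $o(1)$ of $\omega$.

{\it Comparison.} Let $\omega$ be clean. For a potential occurrence $o\notin\omega$, let $e'(o)$ count its edges that belong to no member of $\omega$. By the Harris inequality, the probability that the set of occurrences in $G$ equals $\omega$ is at least
$$
\prod_{o\in\omega}p^{e(o)}\prod_{o\notin\omega}\bigl(1-p^{e'(o)}\bigr).
$$
We have $e'(o)=e(o)$ unless $N_o$ meets a chosen body. So this is at least $1-\Sigma(\omega)$ times the probability of $\omega$ in the independent model, where $\Sigma(\omega)$ is the sum of $p^{e'(o)}$ over all $o\notin\omega$ such that $N_o$ meets a chosen body. It suffices to prove that ${\sf E}[\Sigma(\omega);\ \omega\text{ clean}]=o(1)$.

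For such an $o$, let $U$ be the union of $o$, the chosen occurrences whose bodies meet $N_o$, and the chosen copies of $F$ that contain terminals of any of these. There are finitely many types of $U$, and each contributes $O(n^{\delta(U)})$ to the expectation. We show that $\delta(U)<0$.

Build $U$ in this order: the copies of $F$ containing the terminals of $o$; then $o$; then the other copies of $F$; then the rest. Call an addition {\it defective} if its body meets the current graph but the occurrence is not a subgraph of that graph. By the definition of a block, a defective addition changes $\delta$ by at most $\gamma-\kappa$. Any other addition changes $\delta$ by at most $\gamma$, and by $0$ if it is already a subgraph.

After $o$, only copies of $F$ that miss $N_o$ can increase $\delta$. Such a copy contains a terminal of some later occurrence $B$. This $B$ is defective, since otherwise all its edges would belong to $o$, and its terminals would be vertices of $o$. So, if there are $f$ defective additions,
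$$
\delta(U)\leq(r+1)\gamma+f\bigl((r+1)\gamma-\kappa\bigr),
$$
which is negative for $f\geq1$.

Suppose that $f=0$. The body $N_o$ misses the copies of $F$ added before it, because it is connected and, when $o$ has terminals, larger than $F$. Let $B$ be the first chosen occurrence whose body meets $N_o$. Then $B$ is a subgraph of $o$, $N_B\subseteq N_o$, and the terminals of $B$ are terminals of $o$. The weight of $B$ is less than $\kappa$, so $N_B=N_o$. The two weights differ by less than $\alpha$, so the edge sets coincide as well. Hence $o=B\in\omega$, a contradiction.
\end{proof}

From now on we condition on $Z$ and put $\eps=\gamma/100$.

\begin{lemma}
\label{growth}
Let $i_1,\ldots,i_\ell$ be indices, where $\ell\leq\ln n$, and let $Y_0\subset Z$ be independent of $E_{i_1},\ldots,E_{i_\ell}$. Put $y_0=|Y_0|$ and $y_b=y_{b-1}D_{i_b}/8$. If all the $y_b$ lie in $[n^\eps,n^{\gamma-\eps}]$, then a.a.s.\ at least $y_\ell$ vertices are ends of simple paths that start in $Y_0$ and have arcs of types $i_1,\ldots,i_\ell$ in this order.
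\end{lemma}

\begin{proof}
We find disjoint sets $Y_b$ of size $\lceil y_b\rceil$ in turn. At step $b$ at least $|Z|/2$ vertices are unused, and no arc leaving $Y_{b-1}$ has been exposed. Since $y_{b-1}q_{i_b}\leq1$, each unused vertex independently receives an arc of type $i_b$ from $Y_{b-1}$ with probability at least $y_{b-1}q_{i_b}/2$. The expected number of such vertices is at least $2y_b$. By the Chernoff bound, the step fails with probability $\exp(-\Omega(n^\eps))$.
\end{proof}

\subsection{A program that oscillates}

By a {\it program} we mean a Datalog program: a finite set of rules $P(\bar x)\leftarrow A_1,\ldots,A_h$. Each $A_i$ is either an {\it input atom} (an equality or a relation of the structure) or an atom of a predicate being defined. Facts are derived in rounds until nothing changes.

The predicates of our program will have arity at most $\rho$, where $\rho\geq2$ depends only on $\alpha$. Let $d$ be the degree of $\alpha$ if $\alpha$ is algebraic, and let $d=2$ otherwise. Apply Lemma~\ref{interp} with $r=\rho+d(\rho+1)$, $s=6+d^2$ and $\Lambda=25d$. Six of the relations are used now, and the remaining $d^2$ in Section~\ref{clocksec}.
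\begin{itemize}
\item There are four relations $E_t$, where $t\in\{+,-\}\times\{\text{thin},\text{thick}\}$. Their exponents are $w_+\in(\eps,2\eps)$ or $w_-\in(-2\eps,-\eps)$, according to the sign.
\item The relation $E_{\rm start}$ has exponent $\eta_0-\gamma$, where $\eta_0\in(3\eps,4\eps)$. The tails of its arcs are the {\it start vertices}. Their number is $\Theta(n^{\eta_0})$, a.a.s.\ and in expectation.
\item The relation $E_{\rm stop}$ has an exponent in $(-21\eps,-20\eps)$. The tails of its arcs are the {\it stop vertices}.
\end{itemize}

We define an infinite word $t_1t_2\ldots$ in the four letters $t$. Let $\tau=w_+/(w_+-w_-)$, which lies in $(1/3,2/3)$. Using the algorithm for $\alpha$, compute rationals $\xi_i$ with $\xi_0=0$ and $|\xi_i-i\tau|\leq1/10$. Then $\lfloor\xi_i\rfloor-\lfloor\xi_{i-1}\rfloor\in\{0,1\}$. Give $t_i$ the sign $-$ if this difference is $1$, and the sign $+$ otherwise. The partial sums of the exponents satisfy
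\begin{equation}
\eta_i:=\eta_0+\sum_{b\leq i}w_{t_b}=\eta_0+(i\tau-\lfloor\xi_i\rfloor)(w_+-w_-)\in(2\eps,9\eps).
\label{window}
\end{equation}
Make $t_i$ thick if $\lfloor\log_2\log_2(i+1)\rfloor$ is even, and thin otherwise.

The choice of $w_\pm$ affects the time needed to compute $t_i$ only by a constant factor. Hence there is an integer $a$, depending only on $\alpha$, such that a one-tape machine computes $t_i$ from $i$ in unary in fewer than $i^a$ steps, for all $i\geq i_0$.

The standard simulation of machines by Horn rules~\cite{Gradel} now gives a program $\Pi_0$ with the following property. On the successor structure $0,1,\ldots,\ell$ with marked first and last elements, it derives the $0$-ary fact $\mathrm{Next}_t$ for $t=t_{\ell+1}$ and for no other $t$. Indeed, moments and cells are named by $a$-tuples, and the rules derive the lexicographic successor and the table of the computation. The finitely many short structures get rules of their own, and the simulation is guarded by the existence of $i_0$ consecutive elements. All arities are at most $2a$, so we can take $\rho=2a+1$.

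The program $\Pi$ on $\mathfrak B$ has the rules
$$
\begin{array}{ll}
\mathrm{Root}(x)\leftarrow E_{\rm start}(x,x'),&\mathrm{Arc}(x,y)\leftarrow\mathrm{Next}_t(x),\,E_t(x,y),\\[2pt]
\mathrm{Anc}(x,x)\leftarrow\mathrm{Root}(x),&\mathrm{Anc}(u,y)\leftarrow\mathrm{Anc}(u,x),\,\mathrm{Arc}(x,y),\\[2pt]
\mathrm{Anc}(y,y)\leftarrow\mathrm{Arc}(x,y),&\mathrm{Goal}(x)\leftarrow\mathrm{Anc}(x,x),\,E_{\rm stop}(x,x'),
\end{array}
$$
together with a copy of $\Pi_0$ that runs on the ancestors of a parameter $y$. In this copy every predicate of $\Pi_0$ has the extra argument $y$, and every variable $v$ has the premise $\mathrm{Anc}(v,y)$. The successor relation is $\mathrm{Arc}$, the first element is given by $\mathrm{Root}$, and the last element is $y$. We say that $\Pi$ {\it accepts} if it derives a fact $\mathrm{Goal}(x)$.

\begin{lemma}
\label{osc}
Let $T=\lfloor\ln n\rfloor$. Along the $n$ for which $t_i$ is thin whenever $T^{2/3}\leq i\leq T$, a.a.s.\ $\Pi$ does not accept. Along the $n$ for which all these letters are thick, a.a.s.\ $\Pi$ accepts within $O(T^\rho)$ rounds.
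\end{lemma}

\begin{proof}
In both cases, the constant factors of the first $T^{2/3}$ letters contribute only $n^{o(1)}$.

{\it Thin case.} Let $X_0$ be the set of start vertices. For $i=1,\ldots,T$, take the vertices of $X_{i-1}$ one by one, expose their outgoing arcs of type $t_i$, and put the heads in $X_i$. Stop with a {\it collision} if a head has been met before. By~(\ref{window}),
$$
{\sf E}|X_i|\leq n^{9\eps+o(1)}3^{-i}.
$$
So a.a.s.\ $X_T=\varnothing$ and fewer than $M=n^{10\eps}$ vertices are met. The probability of a collision before $M$ vertices have been met is at most $M^2\max_tq_t=O(n^{22\eps-\gamma})=o(1)$. The probability that one of at most $M$ met vertices is a stop vertex is $O(Mn^{-20\eps})=o(1)$.

Hence a.a.s.\ the exposed arcs form a forest that is rooted at $X_0$ and has no stop vertex. Interpret $\mathrm{Root}$, $\mathrm{Arc}$ and $\mathrm{Anc}$ as the roots, the arcs and the reflexive ancestor relation of this forest. Interpret the predicates of $\Pi_0$ with parameter $y$ as the facts that $\Pi_0$ derives on the path from a root to $y$, and let $\mathrm{Goal}$ be empty. This interpretation is closed under all the rules, so $\Pi$ does not accept.

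{\it Thick case.} Put $y_0=|X_0|$ and $y_i=y_{i-1}D_{t_i}/8$. Then $y_i\geq n^{2\eps-o(1)}3^i$ for $i\leq T$, and $y_i=O(n^{2\eps}y_{i-1})$. So there is a first $\ell\leq T$ with $y_\ell\geq n^{22\eps}$, and $y_\ell\leq n^{25\eps}$. By Lemma~\ref{growth}, a.a.s.\ at least $n^{22\eps}$ vertices are ends of simple paths of type $t_1\ldots t_\ell$ from $X_0$. Each of them is independently a stop vertex with probability at least $n^{-21\eps}$, so a.a.s.\ one of them is.

By induction along its path, $\Pi$ derives all the arcs of the path and then accepts. This derivation uses at most $T+3$ vertices. There are $O(T^\rho)$ possible facts about them, so $O(T^\rho)$ rounds suffice.
\end{proof}

For $T=2^{3\cdot2^{k-1}}$ and $n=\lceil e^T\rceil$, the letters $t_i$ with $T^{2/3}\leq i\leq T$ are all thick if $k$ is even, and all thin if $k$ is odd. So both cases occur for infinitely many $n$. To prove Theorem~\ref{one}, it remains to find sentences that tell these cases apart.

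\subsection{The Bernays--Sch\"onfinkel sentence}

A tuple shorter than $r$ is coded by repeating its last entry. Take a set variable $X_P$ for each predicate $P$ of $\Pi$. The sentence $\phi_1$ says that there are sets $X_P$ such that $X_{\rm Goal}$ is empty and, for every rule with head $P(\bar x)$, the following holds:
\begin{quote}
if the variables of the rule lie in $Z$, its input atoms are true, and for each of its other premises $P'(\bar x')$ some code of $\bar x'$ lies in $X_{P'}$, then every code of $\bar x$ lies in $X_P$.
\end{quote}
The formulae $Z$, $E_i$, $\Code$ are existential and occur only in hypotheses. So $\phi_1$ has a prefix $\forall^*$.

Assume (a) and (b) of Lemma~\ref{interp}. If $\Pi$ does not accept, let $X_P$ consist of the codes of those $\bar x$ for which $P(\bar x)$ is derived. These sets satisfy $\phi_1$, because a code determines its tuple. Conversely, suppose that some sets satisfy $\phi_1$. By induction on rounds, $X_P$ contains all codes of all derived facts $P(\bar x)$. Every tuple has a code and $X_{\rm Goal}$ is empty, so $\Pi$ does not accept. With Lemma~\ref{osc}, this proves part~1 of Theorem~\ref{one}.

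\subsection{A clock and the Ackermann sentence}
\label{clocksec}

A sentence with one universal quantifier can demand a justification for every claimed fact, but the justifications might be circular. We exclude this by stamping the facts with the readings of a clock. From now on $\alpha$ is algebraic of degree $d\geq2$.

\begin{lemma}
\label{clock}
The last $d^2$ relations of $\mathfrak B$ can be chosen so that an existential FO formula defines a digraph on $Z^d$ that a.a.s.\ is acyclic and has a path of length $\Omega(\ln n)$.
\end{lemma}

\begin{proof}
Let $A$ be a rational $d\times d$ matrix whose characteristic polynomial is the minimal polynomial of $\alpha$. The eigenvalue $\alpha$ is simple, so it has real left and right eigenvectors $u,f$ with $uf=1$.

We may assume that all the entries of $u$ and $f$ are positive. Indeed, let $v_1,\ldots,v_d$ span $H=\{v:uv=0\}$ and have sum zero. Both $u$ and $f$ have positive coordinates in the basis $f+v_1,\ldots,f+v_d$, and therefore in a nearby rational basis.

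The entries of $f$ are linearly independent over $\mathbb Q$. Otherwise the rational covectors annihilating $f$ would form a non-trivial invariant subspace, although the characteristic polynomial is irreducible. Let $g'$ be $g$ times a common denominator of the entries of $A$. By Kronecker's theorem, every half-line $\{xf:x\geq x_0\}$ is dense modulo $g'\mathbb Z^d$. For $e\in g'\mathbb Z^d$ and real $x$,
$$
Ae-\alpha e=(A-\alpha I)(e-xf),
$$
and $A-\alpha I$ has image $H$. So the vectors $Ae-\alpha e$, where $e\in g'\mathbb Z^d$ has all entries at least $e_*$, are dense in $H$. Approximating the vertices of a small simplex around $0$, we obtain $w^1,\ldots,w^d\in H$ and a probability vector $\pi$ such that $\sum_a\pi_aw^a=0$, every entry $w^a_i$ is admissible, and $|w^a_i|<\eps/d^2$.

Let $E_{a,i}$ be a thin relation with exponent $w^a_i$. Write $\bar x\to\bar x'$ if, for some $a$, we have $(x_i,x_i')\in E_{a,i}$ for all $i$.

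{\it A long path.} Define a word $a_1a_2\ldots$ by letting $a_b$ maximize $b\pi_a$ minus the number of earlier occurrences of $a$. After each step these differences exceed $-1$ and sum to zero, so they are less than $d$. Hence all entries of $w^{a_1}+\ldots+w^{a_b}$ lie in $[-\eps,\eps]$. For each $i$, apply Lemma~\ref{growth} to $E_{a_1,i},E_{a_2,i},\ldots$ with $|Y_0|=\lceil n^{10\eps}\rceil$. Its hypothesis holds for $\ell=\lfloor c'\ln n\rfloor$ if $c'>0$ is small. The $d$ paths that it gives form a path in $Z^d$.

{\it No cycles.} Fix $i$, and call a word $a_1\ldots a_\ell$ {\it light} if $\prod_b(2dD_{a_b,i})\leq1$. The expected number of simple cycles with arcs in $E_{a_1,i},\ldots,E_{a_\ell,i}$ is at most $\prod_bD_{a_b,i}$. Summed over the light words of length $\ell$, this is at most $2^{-\ell}$. For fixed $\ell$ the sum also tends to $0$: the exponent $\sum_bw^{a_b}_i$ has the form $m-\alpha e$ with $e>0$, so it is non-zero, and it is negative if the word is light for arbitrarily large $n$. By dominated convergence, a.a.s.\ no simple cycle has a light word, for any $i$.

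Every closed walk splits into simple cycles. So a cycle in $Z^d$ with word $a_1\ldots a_\ell$ would give $\sum_b\ln(2dD_{a_b,i})>0$ for every $i$. But $uw^a=0$ and $2d\lambda_{a,i}<1$, so for every $a$ and large $n$,
$$
\sum_iu_i\ln(2dD_{a,i})=\sum_iu_i\ln(2d\lambda_{a,i})+o(1)<0.
$$
Since all the $u_i$ are positive, this is a contradiction.
\end{proof}

A {\it time} is a tuple $\sigma=(\sigma_0,\ldots,\sigma_\rho)$ of elements of $Z^d$. Write $\sigma'\prec\sigma$ if, for some $j$, the two times agree before position $j$ and $\sigma_j\to\sigma'_j$. This relation is defined by an existential formula. By Lemma~\ref{clock}, a.a.s.\ it is acyclic and has a chain $\sigma^1\prec\sigma^2\prec\ldots\prec\sigma^L$ with $L=\Omega((\ln n)^{\rho+1})$. By the choice of $r$, the arguments of a fact together with a time have a code.

The sentence $\phi_2$ says that there are sets $X_P$ such that $X_{\rm Goal}$ is non-empty and, for every vertex $z$ and every $P$, the following holds:
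\begin{quote}
if $z\in X_P$, then there are a time $\sigma$ and an instance in $Z$ of a rule, with head $P(\bar x)$ and true input atoms, such that $z$ is a code of $(\bar x,\sigma)$, and for each other premise $P'(\bar x')$ there are $\sigma'\prec\sigma$ and a code of $(\bar x',\sigma')$ in $X_{P'}$.
\end{quote}
The only universally quantified variable is $z$, so $\phi_2$ has a prefix $\forall\exists^*$.

Assume the conclusions of Lemmas~\ref{interp} and~\ref{clock}. Suppose that $\phi_2$ holds. A code determines its tuple, so induction along the acyclic relation $\prec$ shows that $P(\bar x)$ is derivable whenever $X_P$ contains a code of some $(\bar x,\sigma)$. Hence $\Pi$ accepts. Conversely, suppose that $\Pi$ accepts within $L$ rounds. Put in $X_P$ the codes of all $(\bar x,\sigma^i)$ such that $P(\bar x)$ is derived within $i$ rounds. These sets satisfy $\phi_2$.

Since $T^\rho=o(L)$, Lemma~\ref{osc} shows that $\phi_2$ is false a.a.s.\ in the thin case and true a.a.s.\ in the thick case. This completes the proof of Theorem~\ref{one}. $\Box$

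\section{Proving the Ackermann law for almost all exponents}
\label{pos}

A real number is {\it computable} if some algorithm approximates it to any given precision. In this section the relation variables have arbitrary arities, and $\alpha$ may be rational.

\begin{theorem}
\label{two}
Let $\phi$ be an ESO sentence of the Ackermann class with $k$ FO quantifiers. There is a set of at most $2k$ computable numbers that divides $(0,1)$ into open intervals with the following property. On each interval, either $G(n,n^{-\alpha})\models\phi$ a.a.s.\ for all $\alpha$, or $G(n,n^{-\alpha})\models\neg\phi$ a.a.s.\ for all $\alpha$. In particular, the Ackermann class obeys the zero-one law on $G(n,n^{-\alpha})$ for every non-computable $\alpha\in(0,1)$.
\end{theorem}

Write $\phi=\exists\bar R\,\exists\bar c\,\forall x\,\exists\bar y\;\psi(\bar c,x,\bar y)$ with $\psi$ quantifier-free. A {\it structure} is a graph with interpretations of $\bar R$ and of one more unary predicate, whose elements are called {\it marked}. A pair $A\subseteq B$ is {\it $\beta$-safe} if $\delta_\beta(C/A)>0$ whenever $A\subsetneq C\subseteq B$.

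We introduce finite certificates for $\phi$. A {\it $\beta$-scheme} has two parts. The first is a structure $K$ that contains a tuple $\bar c$, has no marked vertices, and is such that $(\varnothing,K)$ is $\beta$-safe. The second is a finite set of {\it patterns} $(A,a)$, where $A\supseteq K$ is a structure and $a\in A$. Patterns are taken up to isomorphisms that fix $K$ pointwise. Writing $d(v)$ for the number of neighbours of $v$ in $K$, we require the following.
\begin{enumerate}
\item[(S1)] $(K,a)$ is a pattern for every $a\in K$. For every $J\subseteq K$ with $|J|\leq1/\beta$ there is a pattern $(K\cup\{a\},a)$ in which $a$ is marked and has the neighbourhood $J$.
\item[(S2)] If $(A,a)$ is a pattern and $u\in A\setminus\{a\}$ is marked, then $d(u)>d(a)$.
\item[(S3)] Every pattern $(A,a)$ has a $\beta$-safe extension $B\supseteq A$ such that $B\models\exists\bar y\,\psi(\bar c,a,\bar y)$, and every $b\in B\setminus K$ has a pattern $(A',b)$ with $A'$ a substructure of $B$.
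\end{enumerate}
The scheme has {\it size at most $L$} if every $B$ can be chosen with at most $L$ vertices.

\begin{lemma}
\label{suff}
If a $\beta$-scheme exists, then $G(n,n^{-\beta})\models\phi$ a.a.s.
\end{lemma}

\begin{proof}
Expand $G(n,n^{-\beta})$ to a structure by choosing $\bar R$ and the marks uniformly at random. We use the following form of the extension theorem of~\cite{Spencer}. If $(A,B)$ is $\beta$-safe, then a.a.s.\ every injection of $A$ has $\Omega(n^{\delta_\beta(B/A)})$ extensions to $B$ that preserve the truth values of all atomic statements involving a vertex of $B\setminus A$.

To see this, split the unused vertices into nearly equal parts, one for each vertex of $B\setminus A$, and count only extensions that respect the parts. Every relevant atomic statement then has a single prescribed value, which it takes independently with probability $n^{-\beta}$, $1-n^{-\beta}$ or $1/2$. The expected number of extensions is $\Theta(n^{\delta_\beta(B/A)})$. By Janson's inequality, the number falls below half of its mean with probability $\exp(-\Omega(n^\zeta))$, where $\zeta>0$ is the minimum of $\delta_\beta(C/A)$ over $A\subsetneq C\subseteq B$. A union bound over the injections finishes the argument.

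In particular, a.a.s.\ there are $\Omega(n^{\delta_\beta(K)})$ copies of $K$. The expected number of copies for which some outside vertex has more than $1/\beta$ neighbours in the copy is $o(n^{\delta_\beta(K)})$. Fix a copy without such a vertex and identify it with $K$.

The {\it label} of $v\notin K$ consists of the values of $\bar R$ and of the mark on those tuples from $K\cup\{v\}$ that contain $v$. Process the vertices outside $K$ one at a time, in order of non-increasing $d(v)$. If the current structure contains a pattern $(A,v)$, do nothing. Otherwise {\it reset} $v$: change its label so that $(K\cup\{v\},v)$ becomes a pattern from (S1). We show that the final structure satisfies $\forall x\,\exists\bar y\,\psi$.

Fix $v$, and let $(A,v)$ be a pattern that is present just after $v$ is processed. For $v\in K$, take $A=K$. Extend $A$, in the original random structure, to a copy of the $B$ given by (S3). Tuples containing two different vertices outside $K$ never change, so only labels can spoil this copy. Call $u\in B\setminus K$ {\it settled} if $u\in A$ and $u$ was reset no later than $v$ was processed. A settled vertex is marked in $B$, and its final label is the one that $B$ requires. Every unsettled vertex has the required label originally.

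Suppose that some unsettled vertex is reset, and let $b$ be the first. Consider its pattern $(A',b)$ inside $B$ at that moment. The unsettled vertices of $A'$ still have the required labels. A settled vertex $u\in A'$ has $d(u)>d(b)$ by (S2), so it has been processed and also has the required label. Thus $(A',b)$ is present, and $b$ is not reset, a contradiction. So $B$ is a substructure of the final structure, and it contains witnesses for $v$.
\end{proof}

\begin{lemma}
\label{nec}
Let $0<\beta<\alpha<1$, and assume that $[\beta,\alpha]$ contains no reciprocal of an integer. Put $L=\lceil k/(1-\beta/\alpha)\rceil$. If ${\sf P}(G(n,n^{-\alpha})\models\phi)$ does not tend to $0$, then there is a $\beta$-scheme of size at most $L$.
\end{lemma}

\begin{proof}
Fix an integer $q$ with $(\alpha-\beta)q/2\geq L+1$. A.a.s.\ $G(n,n^{-\alpha})$ has the following properties. In (ii) and (iii), $K$ ranges over all sets of at most $L$ vertices, and $0\leq j<1/\alpha$.
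\begin{enumerate}
\item[(i)] $\delta_\alpha(S)\geq0$ whenever $|S|\leq2L$.
\item[(ii)] For every $J\subseteq K$ with $|J|=j$, at least $\frac12n^{1-\alpha j}$ vertices outside $K$ have exactly $J$ as their neighbourhood in $K$.
\item[(iii)] There are at most $n^{q(1-\alpha j)-1/2}$ sets $C\supseteq K$ such that $|C|\leq qL$ and
\begin{equation}
\delta_\alpha(C/K)\leq q(1-\alpha j)-(\alpha-\beta)q/2.
\label{deficit}
\end{equation}
\end{enumerate}
Property (i) follows from the first moment, and (ii) from the Chernoff bound. By Markov's inequality, (iii) fails for a given $K$ with probability $O(n^{-L-1/2})$. So there is an arbitrarily large graph that has these properties and satisfies $\phi$. Fix such a graph, together with $\bar R$, $\bar c$ and witnesses $\bar y(x)$.

By (i), $\delta_\beta(S)\geq(1-\beta/\alpha)|S|$ whenever $|S|\leq2L$. For $|S|\leq k$, consider the sets that minimize $\delta_\beta$ among the supersets of $S$ with at most $2L$ vertices. Each of them has $\delta_\beta\leq k$, and hence at most $L$ vertices. By submodularity, the union of two minimizers is a minimizer. Let $\cl(S)$ be the largest one. Then
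\begin{equation}
\delta_\beta(C)>\delta_\beta(\cl(S))\quad\text{whenever }\cl(S)\subsetneq C,\ |C|\leq2L.
\label{closed}
\end{equation}
Moreover, $S\subseteq\cl(S')$ implies $\cl(S)\subseteq\cl(S')$. Indeed, submodularity and the minimality of $\cl(S)$ give $\delta_\beta(\cl(S)\cup\cl(S'))\leq\delta_\beta(\cl(S'))$, and~(\ref{closed}) applies.

Put $K=\cl(\bar c)$, $A_x=\cl(\bar c,x)$ and $B_x=\cl(\bar c,x,\bar y(x))$. Mark $x\notin K$ if $A_x=K\cup\{x\}$. We take all the pairs $(A_x,x)$ as patterns. The pair $(\varnothing,K)$ is $\beta$-safe, and $A_x=K$ for $x\in K$. Condition (S3) holds with $B=B_x$, by~(\ref{closed}) and because $A_b\subseteq B_x$ for $b\in B_x$. If $u\in A_x\setminus\{x\}$ is marked, then $A_u=K\cup\{u\}\subsetneq A_x$, so
$$
\delta_\beta(K\cup\{u\})<\delta_\beta(A_x)\leq\delta_\beta(K\cup\{x\}).
$$
This means that $d(u)>d(x)$, which is (S2).

It remains to prove (S1). Let $J\subseteq K$ and $j=|J|\leq1/\beta$. By our assumption on $[\beta,\alpha]$, we have $j<1/\alpha$. Suppose that none of the vertices given by (ii) is marked. Take any set $U$ of $q$ of them, and put $C=\bigcup_{u\in U}A_u$. We have $\delta_\beta(A_u/K)\leq1-\beta j$, and~(\ref{closed}) gives $\delta_\beta(S/K)\geq0$ for $S\subseteq A_u$. Adding the sets $A_u$ one at a time and using submodularity, we get
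$$
\delta_\beta(C/K)\leq q(1-\beta j).
$$
Every $u\in U$ has a neighbour in $A_u\setminus K$. Otherwise $A_u\setminus\{u\}$ would be a proper superset of $K$ with $\delta_\beta((A_u\setminus\{u\})/K)=\delta_\beta(A_u/(K\cup\{u\}))\leq0$, contrary to~(\ref{closed}). So $C$ spans at least $qj+q/2$ edges that are not inside $K$. It follows that
$$
\delta_\alpha(C/K)\leq q(1-\beta j)-(\alpha-\beta)(qj+q/2),
$$
which is~(\ref{deficit}). There are $\Omega(n^{q(1-\alpha j)})$ choices of $U$, and each $C$ arises from boundedly many of them. This contradicts (iii).
\end{proof}

\noindent{\it Proof of Theorem~\ref{two}}. First consider the interval $(0,1/k)$. Suppose that, for some $\alpha$ in it, the probability of $\phi$ does not tend to $0$. Then $\phi$ has a model in which every subset of $\bar c$ is the neighbourhood in $\bar c$ of an outside vertex. Let $K$ be the set of entries of $\bar c$, and mark all other vertices. Take the patterns $(K\cup\{x\},x)$ and the extensions $K\cup\{x\}\cup\bar y(x)$. Every pair of structures with at most $k$ vertices is $\beta$-safe for $\beta<1/k$. So this is a $\beta$-scheme for all $\beta\in(0,1/k)$, and Lemma~\ref{suff} applies on the whole interval.

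Now let $I=(\frac1{j+1},\frac1j)$, where $1\leq j<k$. A $\beta$-scheme with $\beta\in I$ is also a $\beta'$-scheme for all smaller $\beta'\in I$. Let $\theta_I$ be the supremum of the $\beta\in I$ that have a scheme, or $\frac1{j+1}$ if there are none. For $\alpha\in I$, the sentence is true a.a.s.\ if $\alpha<\theta_I$, by Lemma~\ref{suff}. It is false a.a.s.\ if $\alpha>\theta_I$, by Lemma~\ref{nec}.

Finally, $\theta_I$ is computable. Given rationals $\beta<\alpha$ in $I$, compute $L$ as in Lemma~\ref{nec}, and decide by exhaustive search whether a $\beta$-scheme of size at most $L$ exists. If it does, then $\theta_I\geq\beta$. If it does not, then $\phi$ is false a.a.s.\ at $\alpha$, so $\theta_I\leq\alpha$. Doing this for consecutive points of a fine grid locates $\theta_I$ to any precision. The numbers $\theta_I$, together with $\frac12,\ldots,\frac1k$, form the required set. $\Box$

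\section{Related results}
\label{related}

\subsection{Undecidability}

The decidability results of Kolaitis and Vardi are lost together with their zero-one laws.

\begin{theorem}
Let $\alpha\in(0,1)$ be irrational and algebraic. For each of the prefixes $\forall^*$ and $\forall\exists^*$, it is undecidable whether a given EMSO sentence with this prefix is true a.a.s.\ on $G(n,n^{-\alpha})$. This remains so under the promise that its probability tends to $0$ or to $1$.
\end{theorem}

\begin{proof}
Given a Turing machine $\mathcal M$, keep the signs of the letters $t_i$, but make $t_i$ thick exactly when $\mathcal M$ halts on the empty input within $\log_2i$ steps. The simulation takes time $O(i)$, with a constant computable from $\mathcal M$. So $\rho$ and the formulae of Lemma~\ref{interp} can be chosen independently of $\mathcal M$, and $\Pi_0$, $\phi_1$, $\phi_2$ can be computed from $\mathcal M$. If $\mathcal M$ halts, the thick case of Lemma~\ref{osc} applies to all large $n$. If it does not, the thin case does. So $\phi_2$ and $\neg\phi_1$ are true a.a.s.\ if $\mathcal M$ halts, and false a.a.s.\ otherwise.
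\end{proof}

\subsection{Other $\alpha$}

Our results do not classify all exponents, and two cases remain open.

For the Ackermann class, we do not know what happens at computable transcendental $\alpha$. The only step of Section~\ref{neg} that needs algebraicity is Lemma~\ref{clock}. An existentially definable clock with the same properties at another efficiently computable exponent would disprove the law there as well. Is the law true for every transcendental $\alpha$?

For the Bernays--Sch\"onfinkel class, we have only the negative result. We were unable to prove an analogue of Theorem~\ref{two}. Such a theorem would have to cover the thresholds of all colouring problems with finitely many forbidden patterns, including Ramsey properties in which the cliques of a given size are coloured. We expect that this class also obeys the zero-one law for all but countably many $\alpha$.

\end{document}
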